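\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\dsig}{\Psi_\sigma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\dtv}{\mathcal{D}_{\mathrm{tv}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Mixing Time Bound\\ for Deterministic Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional-router model moves tokens deterministically so as to imitate a Markov chain.
For reversible chains, Shiraga, Yamauchi, Kijima and Yamashita bounded its single vertex discrepancy in terms of the mixing time.
We give a short proof of their theorem, which bounds the largest discrepancy in terms of itself and uses nothing about the mixing time except its definition.
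The proof also lowers the constant to the best possible value.
\end{abstract}

\section{Introduction}

In a \emph{deterministic random walk}, each vertex of a graph hands its tokens to its neighbors in a prescribed order.
The basic example is the \emph{rotor-router model}~\cite{PDDK96,CS06}, where the order is cyclic.
The \emph{functional-router model}~\cite{SYKY13} allows any order, and can thus imitate a transition matrix $P$ with irrational entries.
The question is how far the number $\chi^{(t)}_w$ of tokens on a vertex $w$ at time $t$ can be from the number $\mu^{(t)}_w$ expected under $P$.

\paragraph{Single vertex discrepancy and mixing time.}
Cooper and Spencer~\cite{CS06} bounded this discrepancy on the integer lattice by a constant depending on the dimension.
On finite graphs, Rabani et al.~\cite{RSW98} treated symmetric chains by means of the spectral gap, and Kijima et al.~\cite{KKM12} gave a bound polynomial in the size of a multidigraph.
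Shiraga et al.~\cite[Theorem~3.1]{SYKY13} proved, for every ergodic reversible $P$ and every $0<\gamma<1/2$, that
\begin{equation}\label{eq:old}
\left|\chi^{(T)}_w-\mu^{(T)}_w\right|
\le \dsig\,\frac{2(1-\gamma)}{1-2\gamma}\,\tau(\gamma)\,\frac{\pi_w}{\pi_{\min}}\,\Delta .
\end{equation}
Here $\dsig$ is the largest error made on one edge in one step, $\tau(\gamma)$ is the mixing time, $\pi$ is the stationary distribution, and $\Delta$ is the maximum degree.

Their proof expands the discrepancy as a sum over the whole past, and transposes each power $P^t$ in the sum by reversibility.
It then bounds the series $\sum_t \dtv(P^t_{w,\cdot},\pi)$ of total variation distances.
This requires the geometric decay of the terms, which is derived from the submultiplicativity of an auxiliary distance between pairs of rows (see \cite[Appendix~A]{SYKY13} or \cite{LPW08}).
The later analyses of the total variation discrepancy~\cite{SYKY15} and of the cover time~\cite{S16} rest on the same expansion and the same series, and we know of no other proof of~\eqref{eq:old}.
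Better bounds are available for special routers when the chain is lazy~\cite{BKKMU15,SYKY15}.

\paragraph{Related techniques.}
Telescoping the one-step errors goes back at least to~\cite{RSW98,CS06}, and centering at $\pi$ by conservation of tokens appears in~\cite{SYKY13}. We use both.
Weighing the error made in a block of steps against the contraction over that block is a familiar idea in the perturbation theory of Markov chains. See Mitrophanov~\cite{M05}, whose bound by the ergodicity coefficient of a power of $P$ is the closest relative of our key lemma, and also~\cite{J03,RS18}.
Passing to densities with respect to $\pi$ is standard as well~\cite{LPW08}.
We claim none of these devices as new, and no result of these papers is used in our proof.

\paragraph{Our Results.}
This paper proves \eqref{eq:old} with the factor $2(1-\gamma)$, which exceeds $1$, removed.
The idea is to look at a single number, the supremum $B$ of $|\chi^{(t)}_u-\mu^{(t)}_u|/\pi_u$ over all vertices and all times, and to go back in time only once, by at most $\tau(\gamma)$ steps.
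Each of these steps adds at most $\rho=\dsig\Delta/\pi_{\min}$, and everything older is damped by the factor $2\gamma$. Hence
\[
B\le \tau(\gamma)\rho+2\gamma B,
\]
which is the theorem.
No series, decay estimate, submultiplicativity or auxiliary distance is needed, and detailed balance is applied to $P$ alone.
A two-state example shows that the resulting constant is optimal for every $\gamma$.
The same argument recovers the bounds of~\cite{SYKY13} for four specific routers, each with a smaller constant.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation for Markov chains, and Section~\ref{sec:model} states the model and the results.
Section~\ref{sec:main} contains the proof of the main theorem and the two-state example.
Section~\ref{sec:routers} applies the result to specific routers.

\section{Preliminaries: Markov Chains}\label{sec:prelim}

Throughout, $P$ is an \emph{ergodic} (irreducible and aperiodic) transition matrix on a finite set $V$ with $|V|\ge 2$.
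Its stationary distribution $\pi$ is positive, and we write $\pi_{\min}=\min_u\pi_u$.
We assume that $P$ is \emph{reversible}, that is, it satisfies detailed balance:
\[
\pi_uP_{u,v}=\pi_vP_{v,u}\qquad(u,v\in V).
\]
Let $\Nb(v)=\{u\mid P_{v,u}>0\}$, $\delta(v)=|\Nb(v)|$ and $\Delta=\max_v\delta(v)$.
By detailed balance, $u\in\Nb(v)$ if and only if $v\in\Nb(u)$.

With $\dtv(\xi,\zeta)=\frac12\sum_u|\xi_u-\zeta_u|$, the \emph{mixing time} is
\begin{equation}\label{eq:tau}
\tau(\gamma)=\max_{w\in V}\,\min\left\{s\in\mathbb{Z}_{\ge0}\;\middle|\;\dtv(P^s_{w,\cdot},\pi)\le\gamma\right\},
\end{equation}
and $t^*=\tau(1/4)$ is the \emph{mixing rate}.
For a column vector $f$, each entry of $Pf$ is an average of entries of $f$, so $\|Pf\|_\infty\le\|f\|_\infty$.

\section{Model and Main Results}\label{sec:model}

This section recalls the model of~\cite{SYKY13}, in the notation of that paper, and states our bounds.

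\subsection{Functional-router model}

A \emph{functional-router} on $v$ is a map $\sigma_v\colon\mathbb{Z}_{\ge0}\to\Nb(v)$, where $\sigma_v(j)$ is the destination of the $j$-th token to leave $v$.
Let $\I_{v,u}[z,z')$ count the integers $j$ with $z\le j<z'$ and $\sigma_v(j)=u$.
Starting from a configuration $\chi^{(0)}\in\mathbb{Z}_{\ge0}^V$ of $M$ tokens, every vertex routes all of its tokens in every step:
\[
Z^{(t)}_{v,u}=\I_{v,u}\Bigl[\,\sum_{s<t}\chi^{(s)}_v,\ \sum_{s\le t}\chi^{(s)}_v\Bigr),
\qquad
\chi^{(t+1)}_u=\sum_{v\in V}Z^{(t)}_{v,u}.
\]
We compare $\chi^{(t)}$ with $\mu^{(t)}=\chi^{(0)}P^t$.
Both are nonnegative row vectors whose entries sum to $M$.
Since $Z^{(t)}_{v,u}=P_{v,u}=0$ for $v\notin\Nb(u)$, the error made at $u$ in one step is
\begin{equation}\label{eq:local}
\chi^{(t+1)}_u-(\chi^{(t)}P)_u=\sum_{v\in\Nb(u)}\left(Z^{(t)}_{v,u}-\chi^{(t)}_vP_{v,u}\right).
\end{equation}

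\subsection{Main results}

The quality of the routers is measured by
\[
\dsig=\max_{v\in V,\ u\in\Nb(v),\ t\ge0}\left|Z^{(t)}_{v,u}-\chi^{(t)}_vP_{v,u}\right| .
\]
The main theorem has the same hypotheses as~\eqref{eq:old}, and implies it.

\begin{theorem}\label{thm:main}
Let $P$ be ergodic and reversible. Then every functional-router model satisfies
\[
\left|\chi^{(T)}_w-\mu^{(T)}_w\right|\le\dsig\,\frac{1}{1-2\gamma}\,\tau(\gamma)\,\frac{\pi_w}{\pi_{\min}}\,\Delta
\]
for all $w\in V$, $T\ge0$ and $0<\gamma<1/2$.
\end{theorem}

\begin{proposition}\label{prop:tight}
For each $0<\gamma<1/2$, Theorem~\ref{thm:main} becomes false if $1/(1-2\gamma)$ is replaced by a smaller constant.
\end{proposition}

The SRT router of Section~\ref{sec:srt} has $\dsig\le2$.
Taking $\gamma=1/4$ gives the following, which is \cite[Theorem~3.2]{SYKY13} with $4$ in place of $6$.

\begin{theorem}\label{thm:srt}
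Let $P$ be ergodic and reversible. Then the SRT router model satisfies
\[
\left|\chi^{(T)}_w-\mu^{(T)}_w\right|\le\frac{4\pi_w}{\pi_{\min}}\,t^*\Delta
\]
for all $w\in V$ and $T\ge0$.
\end{theorem}

\section{Analysis of the Point-wise Distance}\label{sec:main}

We first prove Theorem~\ref{thm:main}, and then Proposition~\ref{prop:tight}.

\subsection{Upper bound}

The key lemma turns a bound on the error of one step into a bound for all times.

\begin{lemma}\label{lem:key}
Suppose that $|\chi^{(t+1)}_u-(\chi^{(t)}P)_u|\le\rho\,\pi_u$ for all $u\in V$ and $t\ge0$. Then
\[
\left|\chi^{(T)}_w-\mu^{(T)}_w\right|\le\frac{\tau(\gamma)\,\rho}{1-2\gamma}\,\pi_w
\]
for all $w\in V$, $T\ge0$ and $0<\gamma<1/2$.
\end{lemma}

\begin{proof}
Define column vectors by $f^{(t)}_u=(\chi^{(t)}_u-\mu^{(t)}_u)/\pi_u$ for $t\ge0$ and $f^{(t)}=0$ for $t<0$.
Then $\sum_u\pi_uf^{(t)}_u=0$ for all $t$, and $B=\sup_t\|f^{(t)}\|_\infty\le M/\pi_{\min}$ is finite.

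For $t\ge0$, detailed balance gives $\pi_u(Pf^{(t)})_u=\sum_v\pi_vf^{(t)}_vP_{v,u}=(\chi^{(t)}P)_u-\mu^{(t+1)}_u$.
The hypothesis therefore says that $\|f^{(t+1)}-Pf^{(t)}\|_\infty\le\rho$, and this is trivially true for $t<0$ because $f^{(0)}=0$.
Since $P$ does not increase the maximum norm, $s$ steps give
\begin{equation}\label{eq:window}
\left\|f^{(T)}-P^sf^{(T-s)}\right\|_\infty
\le\sum_{k=0}^{s-1}\left\|P^k\bigl(f^{(T-k)}-Pf^{(T-k-1)}\bigr)\right\|_\infty\le s\rho .
\end{equation}
Given $w$, by \eqref{eq:tau} we can choose $s\le\tau(\gamma)$ with $\sum_u|P^s_{w,u}-\pi_u|\le2\gamma$.
As $\sum_u\pi_uf^{(T-s)}_u=0$, \eqref{eq:window} yields
\[
\left|f^{(T)}_w\right|\le s\rho+\Bigl|\sum_{u\in V}\bigl(P^s_{w,u}-\pi_u\bigr)f^{(T-s)}_u\Bigr|\le\tau(\gamma)\rho+2\gamma B .
\]
Taking the supremum over $w$ and $T$ gives $B\le\tau(\gamma)\rho+2\gamma B$, that is, $B\le\tau(\gamma)\rho/(1-2\gamma)$.
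\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum in \eqref{eq:local} has at most $\Delta$ terms, each at most $\dsig$ in absolute value.
So Lemma~\ref{lem:key} applies with $\rho=\dsig\Delta/\pi_{\min}$.
\end{proof}

\subsection{Optimality of the constant}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $V=\{1,2\}$ and $P_{1,2}=P_{2,1}=p$, where $p=1/2-\gamma$.
Then $\pi$ is uniform, $\Delta=2$ and $\dtv(P^t_{w,\cdot},\pi)=(2\gamma)^t/2$, so $\tau(\gamma)=1$.
For a positive integer $n$, put $\chi^{(0)}=(3n,n)$ and $k=\lfloor 2np\rfloor\le n$.
Let $\sigma_v$ have period $\chi^{(0)}_v$ and send exactly $k$ tokens per period to the other vertex.

The configuration $\chi^{(t)}$ never changes, while $\mu^{(t)}\to(2n,2n)$, so the discrepancy tends to $n$.
On the other hand, $\dsig=\max\{|k-3np|,|k-np|\}\le np+1$.
With a constant $c\ge0$ in place of $1/(1-2\gamma)$, the bound would thus be at most $2c(np+1)=c(1-2\gamma)n+2c$.
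If $c<1/(1-2\gamma)$, this is less than $n$ for large $n$.
\end{proof}

The routers in this example are biased on purpose.
It concerns the bound in terms of $\dsig$, and gives no lower bound for the routers of the next section.

\section{Specific Functional-routers}\label{sec:routers}

This section derives bounds for the four routers studied in~\cite{SYKY13}. None of it is needed for Theorem~\ref{thm:main}.
One consequence of Lemma~\ref{lem:key} covers all four, including the billiard router and the rotor-router, whose best bounds in~\cite{SYKY13} are obtained by separate calculations.

\begin{corollary}\label{cor:ab}
Let $a,b\ge0$. Suppose that $|\I_{v,u}[z,z')-(z'-z)P_{v,u}|\le a+bP_{v,u}$ whenever $u\in\Nb(v)$ and $0\le z\le z'\le z+M$. Then
\[
\left|\chi^{(T)}_w-\mu^{(T)}_w\right|\le\frac{2\pi_w}{\pi_{\min}}\,t^*(a\Delta+b)
\]
for all $w\in V$ and $T\ge0$.
\end{corollary}

\begin{proof}
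We have $\sum_vP_{v,u}=\pi_u\sum_vP_{u,v}/\pi_v\le\pi_u/\pi_{\min}$.
Hence \eqref{eq:local} is at most $(a\Delta+b)\pi_u/\pi_{\min}$ in absolute value.
Apply Lemma~\ref{lem:key} with $\gamma=1/4$.
\end{proof}

The estimates for individual routers below are known, and we prove them only to keep the paper self-contained.
Fix a vertex $v$. For $u\in\Nb(v)$, write $p_u=P_{v,u}$ and $I_u(i)=\I_{v,u}[0,i)$, and call $d_u(i)=(I_u(i)+1)/p_u$ the \emph{deadline} of $u$ at turn $i$.
Deadlines are nondecreasing in $i$.

\subsection{SRT router}\label{sec:srt}

Call $u$ \emph{available} at turn $i$ if $I_u(i)<(i+1)p_u$. Some neighbor is available, since $\sum_uI_u(i)=i$.
The \emph{shortest remaining time} (SRT) router takes $\sigma_v(i)$ to be an available neighbor with the earliest deadline.
The next lemma is due to Tijdeman~\cite{T80} and Angel et al.~\cite{AHMP09}, and the proof is the usual earliest-deadline-first argument from scheduling.

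\begin{lemma}\label{lem:srt}
The SRT router satisfies $|I_u(z)-zp_u|<1$ for all $u\in\Nb(v)$ and $z\ge0$.
\end{lemma}

\begin{proof}
Only available neighbors are chosen, so $I_u(z)<zp_u+1$.
Suppose that $I_u(z)\le zp_u-1$, that is, $d_u(z)\le z$.
Let $s\in\{0,\dots,z\}$ be least such that each of the turns $s,\dots,z-1$ chooses a neighbor with deadline at most $z$.
The set $A=\{x\mid d_x(s)\le z\}$ contains $u$ and all neighbors chosen in these turns.

Let $x\in A$. Then $I_x(z)\le zp_x$, because $I_x(s)\le zp_x$ and in these turns $x$ is chosen only when its deadline is at most $z$.
For $x=u$ the inequality is strict.
Also $I_x(s)\ge sp_x$. This is clear if $s=0$. Otherwise turn $s-1$ chose a neighbor with deadline beyond $z$, so $x$ was not available at that turn.
Thus
\[
z-s=\sum_{x\in A}\bigl(I_x(z)-I_x(s)\bigr)<(z-s)\sum_{x\in A}p_x\le z-s,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srt}]
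Since $\I_{v,u}[z,z')=I_u(z')-I_u(z)$, Lemma~\ref{lem:srt} gives $\dsig\le2$. Apply Theorem~\ref{thm:main} with $\gamma=1/4$.
\end{proof}

\subsection{Billiard router}

The \emph{billiard router} (cf.~\cite{SMK04}) chooses a neighbor with the earliest deadline, whether or not it is available.
Let $\theta$ be the deadline chosen at turn $z-1$, with $\theta=0$ if $z=0$.
Deadlines are served in nondecreasing order, so $\varepsilon_x=\theta p_x-I_x(z)$ lies in $[0,1]$ for each $x\in\Nb(v)$.
Summing over $x$ gives $z=\theta-\sum_x\varepsilon_x$, and hence
\[
I_u(z)-zp_u=p_u\sum_{x\ne u}\varepsilon_x-(1-p_u)\varepsilon_u\in\bigl[-(1-p_u),\ (\delta(v)-1)p_u\bigr].
\]
This interval has length $1+(\delta(v)-2)p_u$.
Ergodicity and $|V|\ge2$ force $\Delta\ge2$, so Corollary~\ref{cor:ab} applies with $a=1$ and $b=\Delta-2$.
The discrepancy is at most $4(\pi_w/\pi_{\min})\,t^*(\Delta-1)$.

\subsection{Quasi-random router}

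Let $\psi$ be the van der Corput sequence, given by $\psi(\sum_j\beta_j2^j)=\sum_j\beta_j2^{-j-1}$ for $\beta_j\in\{0,1\}$.
The \emph{quasi-random router} cuts $[0,1)$ into intervals of lengths $p_u$, and sends token $i$ to the neighbor whose interval contains $\psi(i)$.
Any $2^k$ consecutive indices place exactly one point in each dyadic interval of length $2^{-k}$.
The interval of $u$ meets at most two of these without containing them, so such a block of indices has error at most $2$.
By binary expansion, a range of at most $M$ indices splits into at most $\log_2(M+1)$ blocks.
Corollary~\ref{cor:ab} with $a=2\log_2(M+1)$ and $b=0$ bounds the discrepancy by $4(\pi_w/\pi_{\min})\,t^*\Delta\log_2(M+1)$.

\subsection{Rotor-router on a multidigraph}

Here $P$ is rational, and $\sigma_v$ has a period $\bar\delta(v)$ in which each $u$ occurs $\bar\delta(v)p_u$ times.
Whole periods cause no error.
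For the remaining $r<\bar\delta(v)$ tokens, both the number sent to $u$ and its target $rp_u$ lie in $[0,\bar\delta(v)p_u]$.
Corollary~\ref{cor:ab} with $a=0$ and $b=\bar\Delta=\max_v\bar\delta(v)$ bounds the discrepancy by $2(\pi_w/\pi_{\min})\,t^*\bar\Delta$.

\medskip
Each of these four bounds is two thirds of the best one stated for the same router in~\cite{SYKY13}.
In particular, the $\Order(\cdot)$ estimates obtained there for knapsack solutions, linear extensions and matchings follow as before.

\section{Concluding Remarks}

We have proved the discrepancy bound of~\cite{SYKY13}, with the optimal constant, from a single inequality for the largest normalized discrepancy.
The proof of Lemma~\ref{lem:key} also applies to a nonreversible ergodic $P$ if the time reversal $\widehat P_{u,v}=\pi_vP_{v,u}/\pi_u$ acts on $f^{(t)}$ in place of $P$.
Theorem~\ref{thm:main} then holds with the mixing time of $\widehat P$ and the maximum in-degree.
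We have not addressed the question raised in~\cite{SYKY13} of a bound free of $\Delta$ or of the ratio of stationary probabilities.

\end{document}
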